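\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\al}{\alpha}
\newcommand{\ab}{{\bar\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Hb}[1]{(\textsf{A.#1})}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Global weak solutions of the three-phase black-oil model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the black-oil equations for compressible flow of water, oil and gas in a heterogeneous porous medium. Gas dissolves in the oil, oil may evaporate, each phase may appear and disappear, and there is no molecular diffusion. We prove that global weak solutions exist in every space dimension, for large data and without a low solubility hypothesis. The phase equilibrium is assumed to be thermodynamically consistent and the volumes to be additive on mixing. The viscosity and the weight of an undersaturated phase are assumed not to depend on its composition. Under approximation the dissolved content converges only weakly, and the main step is to show that its oscillations are uncorrelated with those of the Darcy velocity.
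\end{abstract}

\tableofcontents

\section{Introduction}

The black-oil model is the standard description of subsurface flow with mass exchange between phases. It underlies most petroleum reservoir simulation \cite{AS,OPM}, and its two-phase version is used for carbon dioxide storage and for hydrogen migration in nuclear waste repositories \cite{BJS}. It consists of three conservation laws, the Darcy--Muskat law, capillary pressure relations, and complementarity conditions which decide whether free gas is present. In its usual form it contains no molecular diffusion.

The type of the system changes with the set of phases that are present. Where oil and gas coexist, their compositions are fixed by the pressures and the system is degenerate parabolic. Where the gas has disappeared, the dissolved gas content is an independent unknown and is merely transported by the oil. These regions are not known in advance, and for a solution of finite energy they are only measurable sets.

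Existence theory for two immiscible phases is well developed, both for incompressible \cite{AD,CJ} and for compressible fluids \cite{KS}. Three immiscible incompressible phases were studied in \cite{FS}, in the global pressure framework of \cite{CJ}, and any number of them in \cite{CGM}, for linear mobilities. For two phases and two components, Caro, Saad and Saad treated exchange at a finite rate \cite{CSS1}, and equilibrium exchange with nondegenerate diffusion \cite{CSS2}. The closest work to ours is that of Jurak, Radi\v si\'c and \v Zgalji\'c Keko \cite{JRZ}, who allow the physical, degenerate diffusion when the solubility is low. Their proof draws an $H^1$ bound for the dissolved concentration from the diffusion, and this bound is lost when the diffusion coefficient tends to zero. For the black-oil model itself, the characteristic structure was analyzed in \cite{TB}, and formulations by unilateral problems were studied in \cite{GLM1,GLM2}. We know of no earlier global existence theorem for the coupled compressible system.

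In this article we prove such a theorem. The permeability is only measurable, the mobilities vanish with the phases, no total differential condition is imposed, and the gas may be ideal down to zero pressure. The main restrictions are that the formation volume factors are affine in the composition, and that the viscosity and the weight of an undersaturated phase do not depend on its composition. Remark~\ref{rem-sharp} shows that our compactness theorem is false without them. Existence without them is not settled here.

The proof has two main ingredients. The first is a global pressure for three phases, built from a degenerate length on the space of pressures. It yields strong convergence of pressures and saturations. The second deals with the product of the composition and the Darcy velocity, both of which converge only weakly. Mass conservation prevents the composition from oscillating in time alone. In an undersaturated region, the volume balance and Darcy's law prevent the velocity from oscillating in any other way. The two factors are therefore uncorrelated. This argument is algebraic at each point, so it works on a measurable set.

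A similar product occurs in one-phase models of tissue growth. There it is handled by strong convergence of the pressure gradient \cite{GPS,Ja} or, in one dimension, by the div--curl lemma \cite{El,Sk}. We use instead the H-measures of Tartar and G\'erard \cite{Ta,Ge}, with discontinuous coefficients as in \cite{Pa,MM}. Several other tools are borrowed. Our chemical potentials extend the test functions of \cite{KS,JRZ}, and their use as unknowns follows \cite{AL,Ju}. The capillary energy is as in \cite{CGM}, degenerate lengths are familiar from phase transitions \cite{Ba}, and the argument for compactness in time is in the spirit of \cite{RS}.

Section~\ref{sec-model} presents the model, the assumptions and the global pressure. Section~\ref{sec-main} states the existence theorem and the compactness theorem behind it. Approximate solutions are constructed in Section~\ref{sec-reg} and estimated in Section~\ref{sec-est}. The two theorems are proved in Sections~\ref{sec-comp} and~\ref{sec-proof}.

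\section{Mathematical model}\label{sec-model}

The indices $w,o,g$ label the three phases and also the three components, whose amounts are measured in surface volumes. The canonical basis of $\Rb^3$ is $e_w,e_o,e_g$, and we put $\bar o=g$, $\bar g=o$, $\bar w=w$. The symbol $\nabla$ denotes the gradient in $x$, and $D$ the gradient of a function on $\Rb^3$.

In phase $\al$, one unit of component $\al$ carries $R_\al\in[0,R_\al^{max}]$ units of component $\ab$. Thus $R_o$ is the dissolved gas--oil ratio (usually written $R_s$), $R_g$ is the vaporized oil--gas ratio ($R_v$), and $R_w^{max}=0$. At pressure $\sigma$ this mixture occupies the volume
\begin{equation}\label{B}
B_\al(\sigma,R)=v_\al(\sigma)+R\,\tilde v_\al(\sigma),\qquad \sigma\in I_\al,
\end{equation}
where $I_w=I_o=\Rb$ and $I_g=(0,\infty)$. Let $p_\al$ be the phase pressures, and let the saturation vector $S$ lie in $\Delta=\{S\in[0,1]^3\colon S_w+S_o+S_g=1\}$. The concentration vector of phase $\al$ and the total concentration are
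\begin{equation}\label{cm}
c_\al=\hat c_\al(p_\al,R_\al)=\frac{e_\al+R_\al e_\ab}{B_\al(p_\al,R_\al)},\qquad m=\sum_\al S_\al c_\al ,
\end{equation}
with the convention $\hat c_g(0,R)=0$.

Capillarity is described by an energy $W$ and a reference pressure $\pi$:
\begin{equation}\label{cap}
p_\al=\pi+\partial_\al W(S).
\end{equation}
The usual laws $p_o-p_w=p_{cow}(S_w)$ and $p_g-p_o=p_{cgo}(S_g)$ correspond to $\pi=p_o$ and $W=\int_0^{S_g}p_{cgo}-\int_0^{S_w}p_{cow}$. We write $y=(\pi,S)$ and
\[
Y=\{y\in\Rb\times\Delta\colon p_g\ge0\}.
\]
This set is closed, and $\pi$ is bounded below on it.

The phase equilibrium derives from the Gibbs energies
\[
G_\al(\sigma,R)=\gamma_\al(\sigma)+R\,\tilde\gamma_\al(\sigma)+h_\al(R),\qquad
\gamma_\al(\sigma)=\int_1^\sigma v_\al,\quad \tilde\gamma_\al(\sigma)=\int_1^\sigma\tilde v_\al ,
\]
where $h_\al$ is the mixing energy. Let $H_\al(s)=\max_R\,(Rs-h_\al(R))$, the maximum being over $[0,R_\al^{max}]$. For a vector $\mu\in\Rb^3$ of chemical potentials set
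\begin{equation}\label{Theta}
\Theta_\al(\mu,\sigma)=\max_R\big[\mu_\al+R\mu_\ab-G_\al(\sigma,R)\big]
=\mu_\al-\gamma_\al(\sigma)+H_\al\big(\mu_\ab-\tilde\gamma_\al(\sigma)\big).
\end{equation}
Coexisting oil and gas have the same chemical potentials $(\mu_o^*,\mu_g^*)$. For $p_g>0$ this defines the saturated ratios:
\begin{equation}\label{sat}
\Theta_o(\mu^*,p_o)=\Theta_g(\mu^*,p_g)=0,\qquad
R_\al^{sat}(p_o,p_g)=H_\al'\big(\mu^*_\ab-\tilde\gamma_\al(p_\al)\big),\quad \al=o,g .
\end{equation}
We put $R_o^{sat}(p_o,0)=0$, $R_g^{sat}(p_o,0)=R_g^{max}$ and $R_w^{sat}=0$. A pair $(y,R)$ with $y\in Y$ is an \emph{equilibrium state} if it satisfies the complementarity conditions
\begin{equation}\label{equil}
0\le R_\al\le R_\al^{sat},\qquad S_\ab\,(R_\al^{sat}-R_\al)=0\qquad\text{for all }\al .
\end{equation}
Phase $\al$ is called \emph{present} if $S_\al>0$. The composition of an absent phase does not enter the equations.

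\subsection{Problem formulation}

Let $\Omega\subset\Rb^d$, $d\ge1$, be a bounded connected Lipschitz domain, let $T>0$ and $Q_T=\Omega\times(0,T)$. We seek a field of equilibrium states on $Q_T$ such that
\begin{equation}\label{BO}
\begin{split}
\Phi\,\partial_t\frac{S_w}{B_w}+\dv\frac{\qb_w}{B_w}&=\mathcal F_w,\\
\Phi\,\partial_t\Big(\frac{S_o}{B_o}+\frac{R_gS_g}{B_g}\Big)+\dv\Big(\frac{\qb_o}{B_o}+\frac{R_g\qb_g}{B_g}\Big)&=\mathcal F_o,\\
\Phi\,\partial_t\Big(\frac{S_g}{B_g}+\frac{R_oS_o}{B_o}\Big)+\dv\Big(\frac{\qb_g}{B_g}+\frac{R_o\qb_o}{B_o}\Big)&=\mathcal F_g.
\end{split}
\end{equation}
In vector form this is $\Phi\partial_tm+\dv\sum_\al c_\al\otimes\qb_\al=\mathcal F$. The velocities and the injection and production terms are
\begin{equation}\label{darcy}
\qb_\al=-\lambda_\al(x,y)\Kb(x)\big(\nabla p_\al-\rho_\al(y)\gb\big),\qquad
\mathcal F=F^I(x,t,y)-\sum_\al F^P_\al(x,t,y)\,c_\al ,
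\end{equation}
where $\gb\in\Rb^d$ is the gravity vector. The boundary is impervious, and $m(\cdot,0)=m^0$ is prescribed.

\subsection{Main assumptions}

\begin{itemize}
\item[\Hb{1}] The porosity $\Phi$ is measurable and lies between two positive constants. The permeability $\Kb$ is measurable, bounded, symmetric and uniformly positive definite.

\item[\Hb{2}] The mobilities $\lambda_\al$ are bounded Carath\'eodory functions on $\Omega\times Y$. They vanish when $S_\al=0$ and satisfy $\lambda_\al\ge\omega(S_\al)^2$, where $\omega$ is continuous and nondecreasing, $\omega(0)=0$, and $\omega>0$ on $(0,1]$. The functions $\rho_\al$ are bounded and continuous on $Y$.

\item[\Hb{3}] $W\in C^1(\Rb^3)$, and $W$ is strictly convex on $\Delta$.

\item[\Hb{4}] The functions $v_\al,\tilde v_\al$ are continuous on $I_\al$, and $\gamma_g(0+)=\tilde\gamma_g(0+)=-\infty$. For every $R\in[0,R_\al^{max}]$ the function $B_\al(\cdot,R)$ is strictly decreasing, and
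\[
B_\al(\infty,R)>0,\qquad \int_1^\infty\big(B_\al(\sigma,R)-B_\al(\infty,R)\big)\,d\sigma=\infty .
\]

\item[\Hb{5}] Each $h_\al$ is continuous and strictly convex on the bounded interval $[0,R_\al^{max}]$, and $R_o^{max}R_g^{max}<1$.

\item[\Hb{6}] $F^I$ and $F_\al^P$ are bounded Carath\'eodory functions on $Q_T\times Y$, with values in $[0,\infty)^3$ and $[0,\infty)$ respectively. We have $F_\al^P=0$ when $S_\al=0$, and there is a constant $\pi_I$ such that $F^I=0$ when $\pi\ge\pi_I$.
\end{itemize}
By \eqref{B} and \Hb{4} there is a constant $b_0>0$ such that $B_\al\ge b_0$.

\begin{remark}
The displayed conditions in \Hb{4} concern only the extrapolation of the data to infinite pressure. They hold for $B=b+\kappa/\sigma$ with $b,\kappa>0$, and the gas may be exactly ideal on any interval $(0,\sigma_{max}]$. For dry gas we take $R_g^{max}=0$, $h_g=0$ and $\tilde v_g=v_g$. Then $R_o^{max}$ is arbitrary and
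\[
R_o^{sat}=H_o'\Big(\int_1^{p_g}B_g-\int_1^{p_o}\tilde v_o\Big).
\]
For $B_g=\kappa/\sigma$, $\tilde v_o=0$ and $h_o=\kappa R(\log(R/k)-1)$ this is Henry's law, $R_o^{sat}=\min(kp_g,R_o^{max})$. On a compact pressure range where $B_g>\tilde v_o$, any positive, continuous, increasing table $\sigma\mapsto R_o^{sat}(\sigma,\sigma)$ can be matched by the choice of $h_o$.
\end{remark}

\begin{remark}
In \Hb{2} the viscosities and weights may depend on all pressures and saturations. This is no restriction on a saturated phase, whose composition is a function of the pressures. For an undersaturated phase it means, for example, that the saturated values are used in \eqref{darcy}. The swelling of the oil by dissolved gas is fully retained in \eqref{BO}. Immobile residual saturations are excluded by \Hb{2}, and capillary pressures are bounded by \Hb{3}.
\end{remark}

\begin{remark}
If the index $w$ is deleted, all statements and proofs remain valid. This gives a liquid--gas model of the kind studied in \cite{BJS,JRZ}, with a compressible liquid, optional evaporation, and zero diffusion coefficient.
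\end{remark}

\subsection{Equilibrium states and persistent variables}

By strict convexity the maximizer in the definition of $H_\al$ is unique. Hence $H_\al$ is convex and $C^1$, and $H_\al'$ is this maximizer. Moreover $H_\al'(-\infty)=0$, $H_\al'(+\infty)=R_\al^{max}$ and $H_\al\ge-h_\al(0)$.

\begin{lemma}\label{lem-closed}
The functions $R_\al^{sat}$ are well defined and continuous on $\Rb\times[0,\infty)$. The functions $\hat c_\al$ are bounded and continuous, also at $p_g=0$. Let $(y^n,R^n)$ be measurable fields of equilibrium states on $\Omega$ or on $Q_T$, with $y^n\to y$ a.e.\ and $c_\al^n\wto c_\al$ weakly-$*$ in $L^\infty$. Then $c_\al=\hat c_\al(p_\al,R_\al)$ for a measurable field $(y,R)$ of equilibrium states.
\end{lemma}

\begin{proof}
Fix $p_o$, $p_g>0$ and $\al\in\{o,g\}$. The equation $\Theta_\al(\mu,p_\al)=0$ gives $\mu_\al$ as a function of $\mu_\ab\in\Rb$. Along this curve
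\begin{equation}\label{curve}
\frac{d}{d\mu_\ab}\Theta_\ab(\mu,p_\ab)=1-H_o'H_g'\ge1-R_o^{max}R_g^{max}>0 .
\end{equation}
So $\mu^*$ exists, is unique, and depends continuously on the pressures.

Let $p_g\to0$ with $p_o$ bounded. Then $\mu_g^*\le\gamma_g(p_g)+h_g(0)\to-\infty$, and $R_o^{sat}\to0$. Since $H_o$ is nondecreasing, $\mu_o^*$ stays bounded below. Thus $\mu_o^*-\tilde\gamma_g(p_g)\to+\infty$ and $R_g^{sat}\to R_g^{max}$. The function $B_g(\cdot,R)$ is monotone and not integrable at $0$, so it tends to infinity there, uniformly in $R$ by \eqref{B}. This proves the continuity statements, and $B_\al\ge b_0$ gives the bound.

For $y\in Y$ let $C_\al(y)$ be the set of values of $c_\al$ allowed by \eqref{equil}. It is either a point or a continuous image of a compact interval in the line
\[
\{c\in\operatorname{span}(e_o,e_g)\colon (v_\al(p_\al)e_\al+\tilde v_\al(p_\al)e_\ab)\cdot c=1\}.
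\]
Hence it is compact and convex. Conditions \eqref{equil} are closed, so $\operatorname{dist}(c_\al^n,C_\al(y))\to0$ a.e. Mazur's lemma gives $c_\al\in C_\al(y)$ a.e. Where $c_\al\neq0$, the ratio $R_\al$ is a continuous function of $c_\al$. Elsewhere we take $R_\al=R_\al^{sat}$.
\end{proof}

We now parametrize states by $\mu$. The function $\Theta_\al$ is $C^1$, and $\partial_\sigma\Theta_\al=-B_\al(\sigma,H_\al')\le-b_0$. Also $\Theta_\al\ge\mu_\al-G_\al(\sigma,0)$, which tends to $+\infty$ at the left end of $I_\al$. So $\Theta_\al(\mu,\cdot)$ has a unique zero $P_\al(\mu)\in I_\al$, the \emph{pseudo-pressure} of phase $\al$, and
\begin{equation}\label{epi}
P_\al(\mu)\le\sigma\iff\Theta_\al(\mu,\sigma)\le0 .
\end{equation}
Since $G_\al$ is concave in $\sigma$, the function $\Theta_\al$ is jointly convex. By \eqref{epi}, $P_\al$ is convex. By the implicit function theorem it is $C^1$, with
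\begin{equation}\label{DP}
DP_\al(\mu)=\hat c_\al\big(P_\al(\mu),R_\al(\mu)\big),\qquad
R_\al(\mu)=H_\al'\big(\mu_\ab-\tilde\gamma_\al(P_\al(\mu))\big).
\end{equation}

For $P\in\Rb^3$ let $\Psi(P)=\max_{S\in\Delta}(P\cdot S-W(S))$, and let $\Sc(P)$ be the unique maximizer. Then $\Psi$ is convex and $C^1$, with $D\Psi=\Sc$. We have $S=\Sc(P)$ if and only if there is $\pi\in\Rb$ such that
\begin{equation}\label{KKT}
P_\al\le\pi+\partial_\al W(S)\quad\text{for all $\al$, with equality if }S_\al>0 .
\end{equation}
In that case $\pi=(P-DW(S))\cdot S$, so $P$ determines $y=(\pi,S)$ continuously.

Taking $P=P(\mu)$ we obtain a continuous map $\mu\mapsto y(\mu)$. Its values lie in $Y$, since $p_g\ge P_g(\mu)>0$. Let $Z(\mu)$ be the state with this $y$, with $R_\al=R_\al(\mu)$ for the present phases and $R_\al=R_\al^{sat}$ for the others. The function $\Pi(\mu)=\Psi(P(\mu))$ is $C^1$. It is convex because $\Psi$ is nondecreasing in each argument. By \eqref{DP}, the total concentration of $Z(\mu)$ is $D\Pi(\mu)$.

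\begin{lemma}\label{lem-flash}
Each $Z(\mu)$ is an equilibrium state. Any two equilibrium states with the same total concentration $m$ have the same $y$.
\end{lemma}

\begin{proof}
Let $\al\in\{o,g\}$ be present in $Z(\mu)$. By \eqref{epi} and \eqref{KKT} we have $\Theta_\al(\mu,p_\al)=0$ and $\Theta_\ab(\mu,p_\ab)\le0$, with equality if $S_\ab>0$. By \eqref{curve}, $\mu_\ab\le\mu_\ab^*$, with equality if $S_\ab>0$. Since $H_\al'$ is nondecreasing, \eqref{equil} follows.

Now let $(y,R)$ and $(y',R')$ be equilibrium states with the same $m$. By \eqref{cap} and \Hb{3},
\begin{equation}\label{mono}
\sum_\al(S_\al-S_\al')(p_\al-p_\al')>0\quad\text{unless }S=S' .
\end{equation}

\emph{Case 1: $m_om_g>0$.} Then $p_g>0$, because $p_g=0$ forces $c_g=0$ and $R_o=0$. We claim that $(y,R)$ agrees with some $Z(\mu)$, apart from the compositions of absent phases. Choose $\mu_w$ so that $P_w(\mu)=p_w$. If $S_oS_g>0$, take $(\mu_o,\mu_g)=(\mu_o^*,\mu_g^*)$. Otherwise exactly one $\al\in\{o,g\}$ is present, and $0<R_\al\le R_\al^{sat}$. Choose $\mu_\ab\le\mu_\ab^*$ with $H_\al'(\mu_\ab-\tilde\gamma_\al(p_\al))=R_\al$, and then $\mu_\al$ with $\Theta_\al(\mu,p_\al)=0$. By \eqref{curve} and \eqref{epi}, $P_\ab(\mu)\le p_\ab$. In both situations \eqref{KKT} holds with $P=P(\mu)$, which proves the claim. Let $\mu'$ correspond to $(y',R')$ in the same way.

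Convexity of $P_\al$ and \eqref{KKT} give
\[
S_\al c_\al\cdot(\mu-\mu')\ge S_\al\big(P_\al(\mu)-P_\al(\mu')\big)\ge S_\al(p_\al-p_\al').
\]
Add the same inequalities with the states interchanged, and sum over $\al$. The left side is $(m-m')\cdot(\mu-\mu')=0$. By \eqref{mono}, $S=S'$ and all the inequalities are equalities. For a present phase, $\mu'$ therefore minimizes the convex function $\tilde\mu\mapsto P_\al(\tilde\mu)-c_\al\cdot\tilde\mu$. Hence $c_\al'=DP_\al(\mu')=c_\al$. This gives $R_\al=R_\al'$ and, by \Hb{4}, $p_\al=p_\al'$. Thus $\pi=\pi'$.

\emph{Case 2: $m_om_g=0$.} By \eqref{cm}, $S_\al c_\al=m_\al e_\al=S_\al'c_\al'$ for every $\al$. If $m_\al>0$, then $S_\al=m_\al B_\al(p_\al,0)$ and $S_\al'=m_\al B_\al(p_\al',0)$. If $m_\al=0$, then $S_\al=S_\al'=0$ for a liquid, and $S_gp_g=S_g'p_g'=0$ for the gas. In each case $(S_\al-S_\al')(p_\al-p_\al')\le0$, so $S=S'$ by \eqref{mono}. The same relations now give $p_\al=p_\al'$ for a present phase, and so $\pi=\pi'$.
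\end{proof}

\subsection{The global pressure}

For an absolutely continuous curve $\zeta\colon[0,1]\to\Rb^3$ define the length
\[
\ell(\zeta)=\int_0^1\sum_\al\omega\big(\Sc_\al(\zeta)\big)\,|\zeta_\al'|\,ds .
\]
Let $\Bc$ be the set of all $\beta\in C(\Delta)$ for which there is a constant $L_\beta$ such that
\[
\big|\beta(\Sc(\zeta(1)))-\beta(\Sc(\zeta(0)))\big|\le L_\beta\,\ell(\zeta)\quad\text{for all }\zeta .
\]
These functions replace the Kirchhoff transform of the two-phase theory. A Lipschitz function of finitely many elements of $\Bc$ is again in $\Bc$.

\begin{lemma}\label{lem-B}
Every nonempty closed set $F\subset\Delta$ is the zero set of a nonnegative function $\beta_F\in\Bc$.
\end{lemma}

\begin{proof}
Since $\Sc(DW(S))=S$, the function
\[
U(P)=\inf\{\ell(\zeta)\colon\zeta(0)=P,\ \Sc(\zeta(1))\in F\}
\]
is finite. We have $|U(P)-U(P')|\le\ell(\zeta)$ for every curve joining $P$ and $P'$, so $U$ is Lipschitz. Translation along $\mathbf 1=(1,1,1)$ leaves $\Sc$, $\ell$ and $U$ unchanged. Let $(\pi,S)$ be associated with $P$ by \eqref{KKT}. On the segment from $P$ to $\pi\mathbf 1+DW(S)$ the map $\Sc$ is constant, and only coordinates with $S_\al=0$ vary. This segment has length zero. Hence $U=\beta_F\circ\Sc$ with $\beta_F(S)=U(DW(S))$. Thus $\beta_F\in\Bc$, and $\beta_F=0$ on $F$.

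Suppose that $\beta_F(S^0)=0$ for some $S^0\notin F$. There are curves $\zeta^n$ with $\ell(\zeta^n)\to0$ such that the paths $\Sc\circ\zeta^n$ join $S^0$ to $F$. Along a subsequence, the images of these paths converge in the Hausdorff distance to a compact set $\Gamma\subset\Delta$. Choose $S\in\Gamma$ with the largest number of positive coordinates, and let $\mathcal A=\{\al\colon S_\al>0\}$. Fix $r>0$ with $2r<\min_{\al\in\mathcal A}S_\al$ and $2r<\operatorname{dist}(S^0,F)$.

For large $n$ the path $\Sc\circ\zeta^n$ has a subarc in the closed ball of radius $r$ about $S$, with one end tending to $S$ and the other on the sphere. Along a subsequence the second end tends to some $S'\in\Gamma$ with $|S'-S|=r$. We have $S_\al'>0$ for $\al\in\mathcal A$. By the choice of $S$, it follows that $S_\al'=0$ for $\al\notin\mathcal A$.

Let $\al\in\mathcal A$. On the subarc $\Sc_\al\ge r$, so $\zeta_\al^n$ varies there by at most $\ell(\zeta^n)/\omega(r)\to0$. Also \eqref{KKT} holds there with equality. Consequently $\partial_\al W(S')-\partial_\al W(S)$ has the same value for all $\al\in\mathcal A$. Then $(DW(S')-DW(S))\cdot(S'-S)=0$, which contradicts \Hb{3}.
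\end{proof}

In particular, a countable subfamily of $\Bc$ separates the points of $\Delta$. For $\eta\in(0,1]$ put
\[
\chi_\al^\eta=\frac{\beta_F}{\beta_F+\beta_{F'}},\quad\text{where } F=\{S_\al\le\eta/2\},\ F'=\{S_\al\ge\eta\},
\qquad \chi_\al=\frac{\chi_\al^{1/3}}{\chi_w^{1/3}+\chi_o^{1/3}+\chi_g^{1/3}} .
\]
These functions belong to $\Bc$, and $\sum_\al\chi_\al=1$. We define the \emph{global pressure} and the \emph{extended phase pressures} by
\begin{equation}\label{glob}
p=\sum_\al\chi_\al(S)\,p_\al,\qquad u_\al^\eta=p+\chi_\al^\eta(S)\,(p_\al-p).
\end{equation}
Each differs from $\pi$ by a continuous function of $S$, and $u_\al^\eta=p_\al$ when $S_\al\ge\eta$.

\begin{lemma}\label{lem-grad}
Let $P\in H^1(\Omega)^3$, and let $(\pi,S)$ be determined by \eqref{KKT}. Then $p$, $u_\al^\eta$ and $\beta(S)$, for $\beta\in\Bc$, belong to $H^1(\Omega)$. With a constant independent of $P$,
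\[
|\nabla p|+|\nabla u_\al^\eta|+|\nabla\beta(S)|\le C_{\eta,\beta}\sum_{\al'}\omega(S_{\al'})|\nabla P_{\al'}|\quad\text{a.e.\ in }\Omega.
\]
\end{lemma}

\begin{proof}
The function $P$ is absolutely continuous on almost all segments parallel to the axes. The definition of $\Bc$, applied on these segments, gives the claim for $\beta(S)$. We may replace $p_\al$ by $P_\al$ in \eqref{glob}, because the cut-offs vanish where the two differ. The gradients of the cut-offs vanish a.e.\ on that set too. Since $\sum_\al\nabla\chi_\al(S)=0$, differentiation along segments gives
\begin{align*}
\nabla p&=\sum_\al\chi_\al(S)\nabla P_\al+\sum_\al\partial_\al W(S)\,\nabla\chi_\al(S),\\
\nabla u_\al^\eta&=\nabla p+\chi_\al^\eta(S)(\nabla P_\al-\nabla p)+(p_\al-p)\,\nabla\chi_\al^\eta(S).
\end{align*}
It remains to note that $\chi_\al\le\chi_\al^{1/3}$, that $\chi_\al^\eta(S)\le\omega(S_\al)/\omega(\eta/2)$, and that $p_\al-p$ is bounded.
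\end{proof}

A measurable field $y\colon Q_T\to Y$ is called \emph{regular} if
\begin{equation}\label{regular}
p,\ u_\al^\eta,\ \beta(S)\in L^2(0,T;H^1(\Omega))\qquad\text{for all }\al,\ \eta\in(0,1],\ \beta\in\Bc .
\end{equation}
For such a field we define $\nabla p_\al=\nabla u_\al^\eta$ on $\{S_\al\ge\eta\}$, and $\nabla p_\al=0$ on $\{S_\al=0\}$. The definition is consistent, because two Sobolev functions have the same gradient a.e.\ on the set where they agree. For the same reason, $\nabla p_\al=\nabla P_\al$ a.e.\ on $\{S_\al>0\}$ in the setting of Lemma~\ref{lem-grad}.

\section{Existence theorem}\label{sec-main}

Put $V=H^1(\Omega)^3$. For $c\in\Rb^3$ and $\psi\in V$ write $c\cdot\nabla\psi=\sum_ic_i\nabla\psi_i$. The free energy of the mixture is the convex, lower semicontinuous function
\[
\Ec(m)=\sup_{\mu\in\Rb^3}\big(\mu\cdot m-\Pi(\mu)\big)\ge-\Pi(0).
\]

\begin{theorem}\label{TM1}
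Assume \Hb{1}--\Hb{6}. Let $m^0$ be the total concentration of a measurable field of equilibrium states on $\Omega$ with $\pi^0\in L^1(\Omega)$. Then there is a measurable field $(y,R)$ of equilibrium states on $Q_T$ such that $y$ is regular,
\[
\sqrt{\lambda_\al}\,\nabla p_\al\in L^2(Q_T)^d,\qquad \Phi\partial_tm\in L^2(0,T;V'),
\]
and for all $\psi\in L^2(0,T;V)$
\begin{equation}\label{VF}
\begin{split}
\int_0^T\langle\Phi\partial_tm,\psi\rangle\,dt
&+\sum_\al\int_{Q_T}\lambda_\al\Kb(\nabla p_\al-\rho_\al\gb)\cdot(c_\al\cdot\nabla\psi)\,dx\,dt\\
&=\int_{Q_T}\Big(F^I-\sum_\al F_\al^Pc_\al\Big)\cdot\psi\,dx\,dt .
\end{split}
\end{equation}
The bounded function $m$ is weakly continuous from $[0,T]$ to $L^2(\Omega)^3$, and $m(0)=m^0$. If $F^I$ and all $F_\al^P$ vanish, then for every $t\in[0,T]$
\begin{equation}\label{EI}
\int_\Omega\Phi\,\Ec(m(t))\,dx+\sum_\al\int_0^t\!\!\int_\Omega\lambda_\al\Kb(\nabla p_\al-\rho_\al\gb)\cdot\nabla p_\al\,dx\,ds\le\int_\Omega\Phi\,\Ec(m^0)\,dx .
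\end{equation}
\end{theorem}

The core of the proof is the following compactness theorem, which does not depend on a particular approximation. The term $j^n$ in it may be a vanishing diffusive flux. A superscript $n$ on a secondary variable means that it is computed from $(y^n,R^n)$.

\begin{theorem}\label{TM2}
Assume \Hb{1}--\Hb{5}. Let $(y^n,R^n)$ be measurable fields of equilibrium states on $Q_T$ with the following properties.
\begin{enumerate}
\item[(i)] Each function in \eqref{regular} is bounded in $L^2(0,T;H^1(\Omega))$ uniformly in $n$, and $\sqrt{\lambda_\al^n}\,\nabla p_\al^n$ is bounded in $L^2(Q_T)^d$.
\item[(ii)] In the sense of distributions on $Q_T$,
\[
\partial_t(\Phi\tilde m^n)+\dv\Big(\sum_\al c_\al^n\otimes\qb_\al^n+j^n\Big)=r^n ,
\]
where $\tilde m^n$ is bounded in $L^\infty$, $r^n$ is bounded in $L^2$, and $\tilde m^n-m^n$ and $j^n$ tend to zero in $L^2$.
\end{enumerate}
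Then there is a field $(y,R)$ of equilibrium states, with $y$ regular and $\sqrt{\lambda_\al}\,\nabla p_\al\in L^2(Q_T)^d$, such that along a subsequence $y^n\to y$ a.e.\ in $Q_T$ and
\[
c_\al^n\wto c_\al,\qquad\qb_\al^n\wto\qb_\al,\qquad c_\al^n\otimes\qb_\al^n\wto c_\al\otimes\qb_\al\qquad\text{weakly in }L^2(Q_T).
\]
Here $c_\al$ and $\qb_\al$ are obtained from $(y,R)$ by \eqref{cm} and \eqref{darcy}.
\end{theorem}

\begin{remark}\label{rem-sharp}
The restrictions on the dependence on $R$ cannot be removed from Theorem~\ref{TM2} when $d\ge2$. Take a homogeneous isotropic medium, $S_o=1$, and constant pressures. Let $R_o^n$ alternate between two values $R',R''\in[0,R_o^{sat})$ on parallel layers of thickness $1/n$.

Suppose that $\rho_o$ differs at $R'$ and $R''$, and that the layers are parallel to $\gb\ne0$. These fields are stationary solutions of \eqref{BO} in $Q_T$ with $\mathcal F=0$. The weak limit of $c_o^n\otimes\qb_o^n$ differs from the product of the weak limits by $\frac14(c_o'-c_o'')\otimes(\qb_o'-\qb_o'')\ne0$. The same defect occurs for smooth laws with $\lambda_o$ depending on $R$, if the flow along the layers is driven by a small constant pressure gradient; then $r^n$ is bounded. Finally, if $B_o(p_o,\cdot)$ is not affine on $[0,R_o^{sat}]$, we can choose $R',R''$ so that $\frac12(c_o'+c_o'')$ is not of the form $\hat c_o(p_o,R)$. The first two examples are gravitational and viscous fingering; compare \cite{Ot,Sz}.
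\end{remark}

The a priori estimates come from the test function $\mu$ and the following bounds.

\begin{lemma}\label{lem-E}
There is a constant $C$ such that the following hold.
\begin{enumerate}
\item[(a)] $\Ec(m)\le C(1+|\pi|)$ for every equilibrium state.
\item[(b)] $\Ec(D\Pi(\mu))\to\infty$ as $\pi(\mu)\to\infty$, uniformly in $\mu$.
\item[(c)] In the state $Z(\mu)$, $\mu\cdot c_\al\ge-C$ for every present phase. If $\pi(\mu)\le\pi_I$, then $\mu_\al\le C$ for every $\al$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma\in I_\al$ put
\begin{equation}\label{helm}
\begin{split}
f_\al(\sigma,R)&=\frac{G_\al(\sigma,R)}{B_\al(\sigma,R)}-\sigma\\
&=\frac{1}{B_\al(\sigma,R)}\Big[\int_1^\sigma\big(B_\al(s,R)-B_\al(\sigma,R)\big)\,ds+h_\al(R)\Big]-1 .
\end{split}
\end{equation}
We have $G_\al(\sigma,R)\le C(1+\sigma^+)$ and $B_\al\ge b_0$, so $f_\al\le C(1+|\sigma|)$. By \Hb{4} and monotone convergence, the integral in \eqref{helm} tends to infinity with $\sigma$. It is affine in $R$, so $f_\al(\sigma,R)\to\infty$ as $\sigma\to\infty$, uniformly in $R$.

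Take an equilibrium state and any $\mu$. From $\Theta_\al(\mu,P_\al(\mu))=0$ and the concavity of $G_\al$ in $\sigma$,
\[
\mu_\al+R_\al\mu_\ab\le G_\al(P_\al(\mu),R_\al)\le G_\al(p_\al,R_\al)+B_\al(p_\al,R_\al)\big(P_\al(\mu)-p_\al\big).
\]
This says that $\mu\cdot c_\al-P_\al(\mu)\le f_\al(p_\al,R_\al)$. If $\al=g$ and $p_g=0$, we have instead $\mu\cdot c_g-P_g(\mu)<0$. Since $\Pi(\mu)\ge P(\mu)\cdot S-W(S)$, (a) follows.

For the state $Z(\mu)$ and its present phases, all these inequalities are equalities. Hence
\[
\Ec(D\Pi(\mu))=\mu\cdot D\Pi(\mu)-\Pi(\mu)=\sum_\al S_\al f_\al(p_\al,R_\al)+W(S),
\]
which gives (b).

For a present phase, convexity gives $\mu\cdot DP_\al(\mu)\ge p_\al-P_\al(0)$, and $p_\al$ is bounded below on $Y$. Finally, $\mu_\al\le G_\al(P_\al(\mu),0)\le G_\al(p_\al,0)$. This proves (c).
\end{proof}

\section{Regularized $\eps$-problem and time discretization}\label{sec-reg}

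Let $\eps\in(0,1]$, $\delta t=T/N$ and $t_k=k\,\delta t$. We regard $\lambda_\al$, $\rho_\al$, $F^I$ and $F_\al^P$ as functions of $\mu$ through $y(\mu)$, and put
\[
\mathcal F(x,t,\mu)=F^I-\sum_\al F_\al^P\,DP_\al(\mu),\qquad
\mathcal F^k(x,\mu)=\frac1{\delta t}\int_{t_{k-1}}^{t_k}\mathcal F(x,t,\mu)\,dt .
\]
Starting from $m^0$, for $k=1,\dots,N$ we look for $\mu^k\in V$ and $m^k=D\Pi(\mu^k)$ such that, for all $\psi\in V$,
\begin{equation}\label{disc}
\begin{split}
\int_\Omega\Phi\frac{m^k-m^{k-1}}{\delta t}\cdot\psi\,dx
&+\sum_\al\int_\Omega\lambda_\al\Kb\big(DP_\al\cdot\nabla\mu^k-\rho_\al\gb\big)\cdot\big(DP_\al\cdot\nabla\psi\big)\,dx\\
&+\eps(\mu^k,\psi)_V=\int_\Omega\mathcal F^k\cdot\psi\,dx .
\end{split}
\end{equation}
All coefficients are evaluated at $\mu^k$. As $DP_\al$ is bounded and continuous, $P_\al(\mu^k)$ belongs to $H^1(\Omega)$ and has gradient $DP_\al\cdot\nabla\mu^k$. The vector $DP_\al(\mu)$ can differ from the concentration $c_\al$ of $Z(\mu)$ only if $S_\al=0$, and then $\lambda_\al=F_\al^P=0$. So \eqref{disc} is an implicit step for \eqref{VF} with an added $\eps$-term.

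\begin{proposition}\label{prop-disc}
For every $m^{k-1}\in L^\infty(\Omega)^3$, problem \eqref{disc} has a solution.
\end{proposition}

\begin{proof}
Given $\bar\mu\in L^2(\Omega)^3$, evaluate $m^k$, $\lambda_\al$, $\rho_\al$, $DP_\al$ and $\mathcal F^k$ at $\bar\mu$. All of these are bounded and continuous in $\bar\mu$. The resulting linear problem has a bounded bilinear form which is coercive with constant $\eps$. By the Lax--Milgram lemma it has a unique solution $\mathcal T\bar\mu$, bounded in $V$ independently of $\bar\mu$. Thus $\mathcal T$ has relatively compact range in $L^2(\Omega)^3$.

If $\bar\mu_j\to\bar\mu$ in $L^2$, the coefficients converge boundedly and in measure. Every weak limit point of $\mathcal T\bar\mu_j$ in $V$ therefore solves the linear problem for $\bar\mu$. By uniqueness $\mathcal T$ is continuous, and Schauder's theorem gives a fixed point.
\end{proof}

\section{Uniform estimates}\label{sec-est}

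Let $\mu^\eps=\mu^k$ on $(t_{k-1},t_k]$, and let $(y^\eps,R^\eps)=Z(\mu^\eps)$. By Lemma~\ref{lem-flash} these are equilibrium states. Let $\tilde m^\eps$ be the continuous, piecewise affine function of time with $\tilde m^\eps(t_k)=m^k$ for $0\le k\le N$.

\begin{lemma}\label{lem-est}
The fields $(y^\eps,R^\eps)$ satisfy condition (i) of Theorem~\ref{TM2}, and $\sqrt\eps\,\mu^\eps$ is bounded in $L^2(0,T;V)$, uniformly in $\eps$ and $\delta t$. One can choose $\delta t=\delta t(\eps)\le\eps$ so that $\tilde m^\eps-m^\eps\to0$ in $L^2(Q_T)^3$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Since $\mu^k\cdot m^k=\Ec(m^k)+\Pi(\mu^k)$, we have
\[
(m^k-m^{k-1})\cdot\mu^k=\Ec(m^k)-\Ec(m^{k-1})+d^k,
\]
where $d^k=\Ec(m^{k-1})+\Pi(\mu^k)-\mu^k\cdot m^{k-1}\ge0$. The choice $\psi=\mu^k$ in \eqref{disc} gives
\begin{equation}\label{en}
\begin{split}
&\int_\Omega\Phi\big(\Ec(m^k)-\Ec(m^{k-1})+d^k\big)\,dx+\eps\,\delta t\,\|\mu^k\|_V^2\\
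&\qquad+\delta t\sum_\al\int_\Omega\lambda_\al\Kb(\nabla p_\al^k-\rho_\al\gb)\cdot\nabla p_\al^k\,dx
=\delta t\int_\Omega\mathcal F^k\cdot\mu^k\,dx .
\end{split}
\end{equation}
By \Hb{6} and Lemma~\ref{lem-E}(c), $\mathcal F^k\cdot\mu^k\le C$. By Lemma~\ref{lem-E}(a), $\Ec(m^0)$ is integrable. We absorb the gravity term by Young's inequality and sum over $k$:
\begin{equation}\label{apriori}
\max_k\int_\Omega|\Ec(m^k)|\,dx+\sum_k\int_\Omega d^k\,dx
+\sum_\al\int_{Q_T}\lambda_\al^\eps|\nabla p_\al^\eps|^2\,dx\,dt+\eps\|\mu^\eps\|_{L^2(0,T;V)}^2\le C .
\end{equation}
Lemma~\ref{lem-grad} and \Hb{2} now bound the gradients of all functions in \eqref{regular}. By \eqref{apriori} and Lemma~\ref{lem-E}(b) there is a constant $L$ such that, for each $k\ge1$, $|p^k|\le L$ on a set of measure at least $|\Omega|/2$. Poincar\'e's inequality gives $\|p^k\|_{L^2}\le C(1+\|\nabla p^k\|_{L^2})$. This proves (i).

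For $k\ge2$,
\[
d^k=\Pi(\mu^k)-\Pi(\mu^{k-1})-D\Pi(\mu^{k-1})\cdot(\mu^k-\mu^{k-1}).
\]
This is a continuous function of $(\mu^k,\mu^{k-1})$. As $\Pi$ is convex and $C^1$, it vanishes only if $m^k=m^{k-1}$. By compactness there is $C_\eps$, independent of $\delta t$, such that
\[
|m^k-m^{k-1}|\le\eps+C_\eps d^k\qquad\text{whenever }|\mu^k|,|\mu^{k-1}|\le1/\eps .
\]
By \eqref{apriori}, the set $\{|\mu^\eps|>1/\eps\}\subset Q_T$ has measure at most $C\eps$. The $m^k$ are uniformly bounded, so
\[
\|\tilde m^\eps-m^\eps\|_{L^2(Q_T)}^2\le C\,\delta t\sum_{k=1}^N\|m^k-m^{k-1}\|_{L^1(\Omega)}\le C\big(\eps+(1+C_\eps)\,\delta t\big).
\]
It suffices to take $\delta t\le\eps/(1+C_\eps)$.
\end{proof}

\section{Proof of Theorem~\ref{TM2}}\label{sec-comp}

Subsequences are not relabeled.

\subsection{Step 1. Convergence of pressures and saturations}

By (i) and (ii), $\Phi\tilde m^n$ is bounded in $L^\infty(Q_T)$ and in $H^1(0,T;H^{-1}(\Omega))$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^{-1}(\Omega))$ to a limit $\Phi m$. After a further extraction,
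\begin{equation}\label{mt}
m^n(t)\wto m(t)\quad\text{weakly in }L^2(\Omega)^3\text{ for a.e.\ }t .
\end{equation}
Let $\beta_1,\beta_2,\dots\in\Bc$ separate the points of $\Delta$. By (i) there are weights $\kappa_i>0$ such that
\[
\Lambda_n(t)=\|p^n(t)\|_{H^1(\Omega)}^2+\sum_i\kappa_i\|\beta_i(S^n(t))\|_{H^1(\Omega)}^2
\]
is bounded in $L^1(0,T)$.

Fix a time $t$ at which \eqref{mt} holds and all the fields are in equilibrium a.e.\ in $\Omega$. Consider any sequence of indices, tending to infinity, along which $\Lambda_n(t)$ is bounded. By Rellich's theorem it has a subsequence along which $p^n(t)$ and all $\beta_i(S^n(t))$ converge a.e., and the $c_\al^n(t)$ converge weakly-$*$. As $\Delta$ is compact, $S^n(t)$ converges a.e., and hence $y^n(t)$ converges a.e.\ to some $\hat y$. By Lemma~\ref{lem-closed} and \eqref{mt}, $\hat y$ belongs to a field of equilibrium states with total concentration $m(t)$. By Lemma~\ref{lem-flash}, $\hat y$ is the same for all such subsequences.

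It follows that, for each $L>0$ and a.e.\ $t$,
\[
\mathbf 1_{\{\Lambda_n(t)\le L,\ \Lambda_k(t)\le L\}}\int_\Omega\min\big(1,|y^n(t)-y^k(t)|\big)\,dx\to0\qquad\text{as }n,k\to\infty .
\]
Dominated convergence and Chebyshev's inequality give
\[
\limsup_{n,k\to\infty}\int_{Q_T}\min\big(1,|y^n-y^k|\big)\,dx\,dt\le C/L .
\]
So $(y^n)$ is a Cauchy sequence in measure. We may assume that $y^n\to y$ a.e.\ and $c_\al^n\wto c_\al$ weakly-$*$. Lemma~\ref{lem-closed} provides the field $(y,R)$ of equilibrium states, and $m=\sum_\al S_\al c_\al$. Each function in \eqref{regular} converges a.e., hence weakly in $L^2(0,T;H^1(\Omega))$. Thus $y$ is regular.

\subsection{Step 2. Darcy's law}

The coefficients $\lambda_\al^n$ and $\rho_\al^n$ converge a.e.\ and boundedly. Let $\mathbf w_\al$ be the weak limit of $\sqrt{\lambda_\al^n}\,\nabla p_\al^n$ in $L^2$. By Egorov's theorem, $\{S_\al>0\}$ is covered, up to a null set, by countably many sets $E$ such that
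\begin{equation}\label{egorov}
y^n\to y\text{ uniformly on }E,\qquad S_\al\ge2\eta\text{ on $E$ for some }\eta>0 .
\end{equation}
On such a set $\nabla p_\al^n=\nabla u_\al^{\eta,n}$ for large $n$, and this converges weakly to $\nabla p_\al$. Hence
\begin{equation}\label{wlim}
\mathbf w_\al=\sqrt{\lambda_\al}\,\nabla p_\al\quad\text{on }\{S_\al>0\}.
\end{equation}
On $\{S_\al=0\}$ we have $\sqrt{\lambda_\al^n}\to0$ in $L^2$, so
\begin{equation}\label{qzero}
\qb_\al^n\to0\quad\text{in }L^1(\{S_\al=0\}).
\end{equation}
Since $\qb_\al^n$ is bounded in $L^2$, it converges weakly to the velocity $\qb_\al$ in \eqref{darcy}.

\subsection{Step 3. A compensated compactness lemma}

\begin{lemma}\label{lem-cc}
Let $M^n\wto0$ weakly-$*$ in $L^\infty(Q_T)^3$. Let $N^n\wto0$ in $L^2(Q_T)^{3\times d}$ and $z^n\wto0$ in $L^2(Q_T)^d$. Assume that
\[
\partial_tM^n+\dv N^n\to0\ \text{ in }H^{-1}_{loc}(Q_T),\qquad \partial_{x_j}z_k^n=\partial_{x_k}z_j^n .
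\]
Let $E\subset Q_T$ be a Borel set, and let $\nu\colon E\to\Rb^3$ and $A\colon E\to\Rb^{d\times d}$ be bounded Borel functions, with $A$ positive definite at each point. If
\begin{equation}\label{alg}
\nu\cdot M^n\to0,\qquad (N^n)^{\mathsf T}\nu+Az^n\to0\qquad\text{in }L^1(E),
\end{equation}
then $M^n\otimes z^n\wto0$ weakly in $L^2(E)$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Let $U^n=(M^n,N^n,z^n)$, extended by zero to $\Rb^{d+1}$. Let $\mathbb S^d$ be the unit sphere of the frequencies $(\xi,\tau)$ dual to $(x,t)$. For $\theta\in C^\infty(\mathbb S^d)$ let $T_\theta$ be the Fourier multiplier whose symbol is the $0$-homogeneous extension of $\theta$.

We use two results of Tartar \cite[Theorems 1.1 and 1.6]{Ta}. First, along a subsequence there is a Hermitian nonnegative matrix $(\Hc_{ik})$ of finite measures on $\Rb^{d+1}\times\mathbb S^d$, the H-measure, such that
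\begin{equation}\label{Hm}
\lim_{n\to\infty}\int\varphi\,(T_\theta U_i^n)\,U_k^n\,dx\,dt=\int\varphi\,\theta\,d\Hc_{ik}\qquad\text{for all }\varphi\in C_c(\Rb^{d+1}).
\end{equation}
Second, suppose that $\sum_kL_k(\partial)U_k^n\to0$ in $H^{-1}_{loc}(Q_T)$, where the $L_k$ are homogeneous first order operators with constant real coefficients. Then $\sum_kL_k(\xi,\tau)\Hc_{ik}=0$ on $Q_T\times\mathbb S^d$ for every $i$.

Fix an index $i$ belonging to a component of $M^n$. Let $(\mathsf M,\mathsf N,\mathsf z)$ be the density of the row $(\Hc_{ik})_k$ with respect to the trace of $\Hc$. By the second result, a.e.\ with respect to this trace on $Q_T\times\mathbb S^d$,
\begin{equation}\label{loc1}
\tau\,\mathsf M+\mathsf N\xi=0,\qquad \xi_j\mathsf z_k=\xi_k\mathsf z_j .
\end{equation}

By Mikhlin's multiplier theorem, $T_\theta M_i^n$ is bounded in $L^4$. So the products $(T_\theta M_i^n)U_k^n$ are bounded in $L^{4/3}$ and vanish outside $Q_T$. By \eqref{Hm} they converge weakly in $L^{4/3}$, and their limit is the Lebesgue density of the projection of $\theta\,\Hc_{ik}$ on $\Rb^{d+1}$. Hence, for this $i$, formula \eqref{Hm} holds for every bounded Borel function $\varphi$.

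Each scalar relation in \eqref{alg} has the form $\sum_ka_kU_k^n\to0$ in $L^1(E)$, with bounded Borel $a_k$. The left side is bounded in $L^2$, so it also tends to zero in $L^{4/3}(E)$. Apply \eqref{Hm} with $\varphi a_k\mathbf 1_E$ in place of $\varphi$, and sum over $k$. The limit is zero for all $\varphi$ and $\theta$, so $\sum_ka_k\Hc_{ik}=0$ on $E\times\mathbb S^d$. This means that
\begin{equation}\label{loc2}
\nu\cdot\mathsf M=0,\qquad \mathsf N^{\mathsf T}\nu+A\mathsf z=0\qquad\text{a.e.\ on }E\times\mathbb S^d .
\end{equation}

Consider a point of $E\times\mathbb S^d$ at which \eqref{loc1} and \eqref{loc2} hold and the density matrix is nonnegative. If $\xi\ne0$, then $\mathsf z=a\xi$ for some $a\in\mathbb C$, and
\[
0=\nu\cdot(\tau\,\mathsf M+\mathsf N\xi)=-a\,A\xi\cdot\xi .
\]
Thus $\mathsf z=0$. If $\xi=0$, then $\tau=\pm1$, and \eqref{loc1} gives $\mathsf M=0$. In particular the diagonal entry $(i,i)$ of the density matrix is zero. By nonnegativity its whole $i$-th row is zero, and again $\mathsf z=0$.

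Now \eqref{Hm}, with $\theta=1$ and with $\varphi$ bounded and vanishing outside $E$, gives $\int\varphi M_i^nz^n\,dx\,dt\to0$. Since $M_i^nz^n$ is bounded in $L^2$, the lemma follows.
\end{proof}

\subsection{End of the proof of Theorem~\ref{TM2}}

The products $c_\al^n\otimes\qb_\al^n$ are bounded in $L^2(Q_T)$, so their limit can be identified separately on countably many sets covering $Q_T$. On $\{S_\al=0\}$ it is zero by \eqref{qzero}. It equals $c_\al\otimes\qb_\al$ on every set where $c_\al^n$ converges a.e. This is the case everywhere for $\al=w$, and on $\{p_g=0\}$ for $\al=g$. It is also the case on $\{S_\ab>0\}$, because at a.e.\ point of this set $R_\al^n=R_\al^{sat}(p_o^n,p_g^n)$ for large $n$.

It remains to consider $\al\in\{o,g\}$ and a Borel set $E$ satisfying \eqref{egorov}, on which $S_\ab=0$ and $p_\al$ stays in a compact subset of $I_\al$. On $E$ put
\[
\nu=v_\al(p_\al)e_\al+\tilde v_\al(p_\al)e_\ab,\qquad A=\lambda_\al\Kb .
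\]
After removing a null set from $E$, these functions are as required in Lemma~\ref{lem-cc}. By \eqref{B},
\[
\nu\cdot c_w^n=0,\qquad \nu\cdot c_\al^n=\frac{B_\al(p_\al,R_\al^n)}{B_\al(p_\al^n,R_\al^n)}\to1\quad\text{uniformly on }E .
\]
Also $S_\ab^n\to0$ on $E$, and $\qb_\ab^n\to0$ in $L^1(E)$ by \eqref{qzero}. Let $J^n$ denote the total flux in (ii), including $j^n$. We obtain the volume balance relations
\begin{equation}\label{vol}
\nu\cdot\tilde m^n\to S_\al,\qquad (J^n)^{\mathsf T}\nu+A\nabla u_\al^{\eta,n}\to\rho_\al A\gb\qquad\text{in }L^1(E).
\end{equation}

Let $J$ and $r$ be the weak limits of $J^n$ and $r^n$, and set
\[
M^n=\Phi(\tilde m^n-m),\qquad N^n=J^n-J,\qquad z^n=\nabla(u_\al^{\eta,n}-u_\al^\eta).
\]
Then $\partial_tM^n+\dv N^n=r^n-r$ tends to zero in $H^{-1}(Q_T)$, by compact embedding. Subtracting the weak limits in \eqref{vol} gives \eqref{alg}. Hence $M^n\otimes z^n\wto0$ on $E$ by Lemma~\ref{lem-cc}. Finally,
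\[
M^n-\Phi S_\al(c_\al^n-c_\al)\to0\ \text{ in }L^2(E),\qquad \qb_\al^n-\qb_\al+Az^n\to0\ \text{ in }L^1(E).
\]
Since $\Phi S_\al$ is bounded below on $E$ and $c_\al^n$ is bounded, $(c_\al^n-c_\al)\otimes(\qb_\al^n-\qb_\al)\wto0$ in $L^1(E)$. Expanding this product gives $c_\al^n\otimes\qb_\al^n\wto c_\al\otimes\qb_\al$ on $E$. Theorem~\ref{TM2} is proved. \qed

\section{Proof of Theorem~\ref{TM1}}\label{sec-proof}

Take the solutions from Proposition~\ref{prop-disc}, with $\delta t=\delta t(\eps)$ as in Lemma~\ref{lem-est}. For $\psi\in L^2(0,T;V)$ let $\psi^{\delta t}$ be the function equal, on each $(t_{k-1},t_k]$, to the time average of $\psi$ over that interval. Equation \eqref{disc} gives
\begin{equation}\label{appr}
\begin{split}
\int_0^T\langle\Phi\partial_t\tilde m^\eps,\psi\rangle\,dt
&-\sum_\al\int_{Q_T}\qb_\al^\eps\cdot(c_\al^\eps\cdot\nabla\psi)\,dx\,dt+\eps\int_0^T(\mu^\eps,\psi)_V\,dt\\
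&=\int_{Q_T}\Big(F^I(x,t,y^\eps)-\sum_\al F_\al^P(x,t,y^\eps)\,c_\al^\eps\Big)\cdot\psi^{\delta t}\,dx\,dt .
\end{split}
\end{equation}
By Lemma~\ref{lem-est}, $\eps\mu^\eps\to0$ in $L^2(0,T;V)$, and $\Phi\tilde m^\eps$ is bounded in $H^1(0,T;V')$. Theorem~\ref{TM2} applies along a sequence $\eps\to0$, with $j^\eps=-\eps\nabla\mu^\eps$ and with $r^\eps=\mathcal F^k-\eps\mu^k$ on $(t_{k-1},t_k]$. It provides the field $(y,R)$ and the limit of the flux term in \eqref{appr}.

The functions $F^I(x,t,y^\eps)$ and $F_\al^P(x,t,y^\eps)$ converge a.e.\ and boundedly, $c_\al^\eps$ converges weakly, and $\psi^{\delta t}\to\psi$ in $L^2(Q_T)$. So the right side of \eqref{appr} converges too. Moreover, $\Phi\tilde m^\eps$ tends to $\Phi m$ weakly in $H^1(0,T;V')$ and, being bounded in $L^\infty$, strongly in $C([0,T];V')$. This proves \eqref{VF}, the weak continuity of $m$, and $m(0)=m^0$.

Suppose finally that there are no wells. Fix $t>0$, and for each $\eps$ choose $k$ with $t\in(t_{k-1},t_k]$. Sum \eqref{en} up to $k$, and drop the nonnegative terms containing $d^k$ and $\eps\|\mu^k\|_V^2$. We have $m^k=\tilde m^\eps(t_k)\wto m(t)$ in $L^2(\Omega)^3$, and $\Ec$ is convex, lower semicontinuous and bounded below. Hence the energy term is lower semicontinuous in the limit. So is the dissipation, by \eqref{wlim}. The gravity term converges, by \eqref{wlim} and the bounded a.e.\ convergence of $\rho_\al^\eps\sqrt{\lambda_\al^\eps}$. We obtain \eqref{EI}, and Theorem~\ref{TM1} is proved. \qed

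\end{document}
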